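# A short proof of the existence theorems for normalized solutions with double-behaviour nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bieganowski, d'Avenia and Schino proved that the nonlinear Schrödinger energy has a local minimizer of prescribed mass for general nonlinearities that are mass-subcritical at zero and at most Sobolev-critical at infinity. They also proved that minimizing sequences are compact up to translations, and that every minimizer has a strict sign and a positive multiplier. We derive this theorem from one elementary inequality. The proof uses no subadditivity lemma, no Pohozaev identity and no regularity theory, and it includes the endpoint of the mass range. We also give a short proof of their second existence theorem, without its hypothesis on the uniqueness of fibre maxima.

## 1. Results and previous work

Let $N\ge3$, $p=\frac{2N}{N-2}$ and $q=2+\frac4N$. Write $H^1=H^1(\mathbb R^N;\mathbb R)$, and let $|\cdot|_r$ be the $L^r$ norm. For continuous $f$ and $\rho>0$ we consider

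$$-\Delta u+\lambda u=f(u),\qquad |u|_2=\rho,\qquad (u,\lambda)\in H^1\times\mathbb R. \tag{P}$$

Put

$$F(t)=\int_0^tf,\qquad K(u)=|\nabla u|_2^2,\qquad J(u)=\tfrac12K(u)-\int F(u),\qquad s\star u=s^{N/2}u(s\,\cdot).$$

Let $S$ be the best constant in Sobolev's inequality $S|u|_p^2\le K(u)$.

### The main theorem

The hypotheses are:

- **(F0)** $|f(t)|\le C(|t|+|t|^{p-1})$.
- **(F1)** $F(t)/t^2\to0$ as $t\to0$.
- **(F2)** $F(t)/|t|^q\to+\infty$ as $t\to0$.

Then $C_0=\sup_{t\ne0}F(t)/(t^2+|t|^p)$ is finite and positive. Assume

$$\rho^2\le\frac2{N-2}\Big(\frac S{pC_0}\Big)^{N/2}. \tag{1}$$

This is exactly the condition for the equation

$$\tfrac12R^2-C_0S^{-p/2}R^p=C_0\rho^2 \tag{2}$$

to have a positive root, as one sees by maximizing its left side. Let $R_0$ be the smallest positive root, and set

$$\mathcal U_R(\alpha)=\{u\in H^1:|u|_2\le\alpha,\ |\nabla u|_2<R\},\qquad m=\inf_{\mathcal U_{R_0}(\rho)}J.$$

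**Theorem A.** *Assume (F0)–(F2) and (1). Then $-\infty<m<0$, and the following hold.*

*(a) Let $\rho_n\to\rho$, $R_n\to R_0$, $u_n\in\mathcal U_{R_n}(\rho_n)$ and $J(u_n)\to m$. Up to translations and a subsequence, $u_n$ converges in $H^1$ to some $u\in\mathcal U_{R_0}(\rho)$ with $J(u)=m$.*

*(b) Every $u\in\mathcal U_{R_0}(\rho)$ with $J(u)=m$ solves (P) with some $\lambda\ge2|m|/\rho^2>0$. It has constant sign and is nowhere zero: either $u$ or $-u$ has a positive essential infimum on every ball.*

With strict inequality in (1), and with $\lambda>0$ in place of the explicit bound, this is the main theorem of Bieganowski, d'Avenia and Schino [1, Theorem 1.2]. Their second existence theorem [1, Theorem 1.9] is stated and proved in Section 3. We do not revisit their propositions on ground states and dynamics.

### Previous proofs

Soave [12, 13] constructed the local minimizer for sums of two powers. When the higher power is Sobolev-critical, Jeanjean, Jendrej, Le and Visciglia [6] proved compactness of all minimizing sequences. Shibata [11] and Jeanjean and Lu [7] treated global minimizers for general $f$. The proof in [1] builds on these methods, and Ding, Ji and Pucci [4] adapted it to the $(2,q)$-Laplacian. I know of no simpler proof in the generality of [1].

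The arguments of [1, 4, 6, 7] study the infimum as a function of the mass. In [1], the steps are:

1. Prove that this function is subadditive, strictly so when an infimum is attained.
2. Exclude vanishing and dichotomy, which gives convergence in $L^2$.
3. Prove convergence of the gradients by a second argument.
4. Obtain $\lambda>0$ from the Pohozaev identity.
5. Obtain the strict sign from subadditivity, an $L^\infty$ estimate and the maximum principle.

### What is new

We use only the single infimum $m$. With $\theta(u)=|u|_2^2/\rho^2$ and an explicit $\kappa>0$, we show that

$$J(u)\ \ge\ m\,\theta(u)+\kappa\big(1-\theta(u)^{2/N}\big)K(u)$$

on the **whole** constraint set.

The dilation behind this inequality is classical; see [1] and [7, Lemma 2.2]. In a local problem, the dilated function may leave the constraint set. The new observation is that whenever it does, Sobolev's inequality gives the same remainder term.

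Because the remainder controls the gradient, it excludes splitting of mass and Sobolev-critical concentration in one step. The constant sign and the bound on $\lambda$ follow directly from the same inequality.

We retain two classical ideas: Lions's decomposition into cubes [10] and the Brezis–Lieb splitting [3]. The short versions we need are proved below. Besides basic measure theory, Sobolev space theory and the Lagrange multiplier rule, Theorem A uses only the strong maximum principle with constant coefficients [5, Theorem 8.18]:

> **(MP)** If $0\le w\in H^1$, $w\ne0$, and $-\Delta w+Lw\ge0$ weakly for a constant $L\ge0$, then $w$ has a positive essential infimum on every ball.

No result of [1] is used.

## 2. Proof of Theorem A

By (F0), $J$ is of class $C^1$ on $H^1$ and is Lipschitz on bounded sets. Let

$$B=\{u\in H^1:\theta(u)\le1,\ K(u)\le R_0^2\},\qquad \kappa=\frac{C_0\rho^2}{R_0^2}.$$

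By (2), $\kappa=\frac12-C_0S^{-p/2}R_0^{p-2}<\frac12$. Sobolev's inequality and the definition of $C_0$ therefore give, for $u\in B$,

$$\tfrac12K(u)-C_0|u|_p^p\ge\kappa K(u),\qquad J(u)\ge\kappa\big(K(u)-R_0^2\,\theta(u)\big). \tag{3}$$

In particular $m>-\infty$.

Fix $\phi\in C_c^\infty$ with $|\phi|_2=\rho$, and let $\Lambda=K(\phi)/|\phi|_q^q$. For small $s$ we have $s\star\phi\in\mathcal U_{R_0}(\rho)$, and (F2) gives $F(s\star\phi)\ge\Lambda|s\star\phi|^q$ pointwise. Hence

$$m\le J(s\star\phi)\le-\tfrac12s^2K(\phi)<0.$$

By (3), $J\ge0$ at the points of $B$ where $K=R_0^2$. Thus $m=\inf_BJ$, and every minimizer on $B$ lies in $\mathcal U_{R_0}(\rho)$.

### The inequality

Set $I(u)=J(u)-m\,\theta(u)$.

**Lemma 1.** *For every $u\in B$,*

$$I(u)\ge\kappa\big(1-\theta(u)^{2/N}\big)K(u). \tag{4}$$

*In particular $I\ge0$ on $B$, and $I(u)=0$ forces $u=0$ or $\theta(u)=1$.*

*Proof.* Let $u\ne0$, $\theta=\theta(u)$ and $v=u(\theta^{1/N}\cdot)$. Then $|v|_2=\rho$ and

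$$\theta K(v)=\theta^{2/N}K(u),\qquad J(u)=\theta J(v)+\tfrac12(1-\theta^{2/N})K(u).$$

If $K(v)\le R_0^2$, then $J(v)\ge m$, and the second identity gives (4).

If $K(v)>R_0^2$, the first identity gives $R_0^2\theta<\theta^{2/N}K(u)$. By (3), $I(u)\ge J(u)\ge\kappa(1-\theta^{2/N})K(u)$. ∎

### Proof of (a)

Multiplying $u_n$ by $\min\{1,\rho/\rho_n,R_0/R_n\}$, which tends to $1$, we may assume that $u_n\in B$.

**A nonzero weak limit.** By (F1) and the definition of $C_0$,

$$F(t)\le\frac{|m|}{2\rho^2}t^2+C|t|^q+C_0|t|^p .$$

With (3), this gives $J(u_n)\ge m/2-C|u_n|_q^q$. Hence $\liminf|u_n|_q>0$.

Tile $\mathbb R^N$ by unit cubes $Q$. The Hölder and Sobolev inequalities on each cube give

$$|u_n|_q^q\le\sum_Q\|u_n\|_{L^2(Q)}^{4/N}\|u_n\|_{L^p(Q)}^2\le C\|u_n\|_{H^1}^2\sup_Q\|u_n\|_{L^2(Q)}^{4/N}.$$

So, after translations, $\liminf\|u_n\|_{L^2((0,1)^N)}>0$. By Rellich's theorem, a subsequence converges weakly in $H^1$ and almost everywhere to some $u\in B\setminus\{0\}$.

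**Splitting.** Put $v_n=u_n-u$. We claim that

$$X(u_n)=X(u)+X(v_n)+o(1)\qquad\text{for }X=\theta,\ K,\ I. \tag{5}$$

For $\theta$ and $K$ this follows from weak convergence. For $I$, note that $g_n=F(u_n)-F(v_n)$ tends to $F(u)$ almost everywhere. By (F0), $|g_n|\le C(z_n+z_n^{p-1})|u|$, where $z_n=|u_n|+|u|$ is bounded in $L^2\cap L^p$. So for every measurable set $A$,

$$\int_A|g_n|\le C\big(\|u\|_{L^2(A)}+\|u\|_{L^p(A)}\big).$$

Thus $(g_n)$ is uniformly integrable and tight. Vitali's theorem gives $\int g_n\to\int F(u)$, which proves (5).

**Conclusion.** Since $u\ne0$, (5) shows that $K(v_n)\le R_0^2$ and $\theta(v_n)\le1-\theta(u)/2$ for large $n$. Lemma 1 then gives $I(v_n)\ge cK(v_n)$ with a fixed $c>0$. Therefore

$$I(u)+cK(v_n)\le I(u_n)+o(1)\le J(u_n)-m+o(1)=o(1).$$

Both terms on the left are nonnegative, so $I(u)=0$ and $K(v_n)\to0$. Lemma 1 gives $\theta(u)=1$, and then (5) gives $\theta(v_n)\to0$. Hence $u_n\to u$ in $H^1$ and $J(u)=m$. ∎

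### Proof of (b)

Let $u$ be a minimizer.

**Mass and multiplier.** From $0\le I(u)=m(1-\theta(u))$ and $m<0$ we get $\theta(u)=1$ and $I(u)=0$. Since $K(u)<R_0^2$, the Lagrange multiplier rule gives (P) for some $\lambda\in\mathbb R$. Moreover $I(tu)\ge0=I(u)$ for $0\le t\le1$, so

$$0\ge\frac d{dt}I(tu)\Big|_{t=1}=-\lambda\rho^2-2m .$$

This is $\lambda\ge2|m|/\rho^2$.

**Sign.** The functions $u_1=\max\{u,0\}$ and $u_2=\min\{u,0\}$ lie in $B$, and $I(u_1)+I(u_2)=I(u)=0$. By Lemma 1, each $\theta(u_i)$ is $0$ or $1$. Their sum is $1$, so one of the $u_i$ vanishes. Replacing $u$ and $f(t)$ by $-u$ and $-f(-t)$ if necessary, we may assume $u\ge0$.

The next lemma completes the proof. It replaces the $L^\infty$ estimate by a concave change of unknown, in the spirit of Kato's inequality.

**Lemma 2.** *Assume (F0). If $u\ge0$ solves (P), then $u$ has a positive essential infimum on every ball.*

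*Proof.* By (F0), $L=\sup_{t>0}|f(t)-\lambda t|/(e^t-1)$ is finite. Let $w=1-e^{-u}\in H^1$. For $0\le\phi\in C_c^\infty$, testing the equation with $e^{-u}\phi\in H^1$ gives

$$\int\nabla w\cdot\nabla\phi=\int\big(f(u)-\lambda u+|\nabla u|^2\big)e^{-u}\phi\ge-L\int w\phi .$$

Apply (MP) to $w$, and use $u\ge w$. ∎

Theorem A is proved.

## 3. The second solution

Let $H(t)=tf(t)-2F(t)$. The additional hypotheses on $f$ in [1] are:

- **(F3)** $F(t)/|t|^p\to0$ as $|t|\to\infty$.
- **(F4)** $tf(t)\le pF(t)$ for all $t$.
- **(H)** $H=H_1+H_2$ with $H_j\in C^1(\mathbb R)$, and for some $2<a<q<b<p$,

$$H_1\le C(t^2+|t|^a),\qquad 2H_1\le tH_1'\le aH_1,$$

$$H_2\le C(|t|^b+|t|^p),\qquad bH_2\le tH_2'\le pH_2 .$$

Define

$$P(u)=K(u)-\frac N2\int H(u),\qquad D(u)=\int\big(uH'(u)-qH(u)\big).$$

Direct differentiation gives

$$s\frac d{ds}J(s\star u)=P(s\star u),\qquad \frac d{ds}P(s\star u)\Big|_{s=1}=2P(u)-\frac{N^2}4D(u). \tag{6}$$

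Thus the set denoted by $\mathcal M_-\cap\mathcal D_\rho$ in [1] is

$$\mathcal N=\{u\in H^1:|u|_2\le\rho,\ P(u)=0<D(u)\}.$$

Let $\mathcal N_{\rm rad}$ be the set of its radial elements.

**Theorem B.** *Assume (F1)–(F4), (H) and $H_2\not\equiv0$. For all sufficiently small $\rho>0$, problem (P) has a solution $(u,\lambda)$ with $\lambda>0$, $u\in\mathcal N_{\rm rad}$ and*

$$J(u)=\min_{\mathcal N_{\rm rad}}J>0.$$

*If $f$ is odd or vanishes on $(-\infty,0)$, then $J(u)=\min_{\mathcal N}J$, and $u$ can be chosen positive and strictly decreasing in $|x|$.*

When $f$ vanishes on $(-\infty,0)$, (F2) is necessarily read as $t\to0^+$.

In place of $H_2\not\equiv0$, [1, Theorem 1.9] assumes that $s\mapsto J(s\star u)$ has a unique local maximum whenever $0<|u|_2\le\rho$. That hypothesis implies ours. Indeed, if $H_2\equiv0$, then $D(v)\le-\frac2N(q-a)K(v)<0$ whenever $v\neq0$ and $P(v)=0$. By (6), every critical point of every such fibre is then a strict local minimum. We also drop the extra condition that [1] imposes for strict monotonicity.

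The simplification is Lemma 3 below. It replaces the separate arguments in [1] for nondegeneracy, positivity of the level and coercivity. The constraint $|u|_2\le\rho$ and the dilation $\pi$ used below come from Bieganowski and Mederski [2]. Composing $J$ with the fibre projection is a standard device; see for example [8].

We use two more classical facts.

- **Strauss's compactness lemma** [14]. If $u_n\rightharpoonup u$ in $H^1_{\rm rad}$, and $G$ is continuous, $o(t^2)$ at $0$ and $o(|t|^p)$ at infinity, then $\int G(u_n)\to\int G(u)$.
- **Rearrangement** [9, Chapter 3 and Lemma 7.17]. The symmetric decreasing rearrangement $v^*$ of $|v|$ is equimeasurable with $|v|$, and $K(v^*)\le K(v)$.

### Estimates

Hypothesis (H) gives $H_1,H_2\ge0$. With (F4), it gives

$$0\le2H\le tH'\le pH\le p(p-2)F. \tag{7}$$

By (F1) and (F3), Strauss's lemma therefore applies to $F$, $H$ and $tH'$. Also, both $f$ and $H'$ satisfy the bound in (F0).

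Put $e(t)=t^2+|t|^q$. From $bH-(b-2)H_1\le tH'\le aH+(p-a)H_2$ we obtain

$$(b-q)H-Ce\ \le\ tH'-qH\ \le\ C(|t|^q+|t|^p)-(q-a)H. \tag{8}$$

We also have

$$F\le\frac H{b-2}+Ce. \tag{9}$$

For $|t|\le1$ this follows from (F1). For $t>1$, integrate $(F(s)/s^2)'=H(s)/s^3$ over $[1,t]$. On this interval $H(s)\le Cs^q+(s/t)^bH_2(t)$, because $H_2(s)/s^b$ is nondecreasing, and (9) follows. The case $t<-1$ is the same.

**Lemma 3.** *There are $\delta,c>0$ such that, for all small $\rho$ and all $u\in\mathcal N$,*

$$K(u)\ge\delta,\qquad D(u)\ge cK(u),\qquad J(u)\ge cK(u).$$

*Proof.* Write $K=K(u)>0$. We have $\int H(u)=\frac2NK$, and the Hölder and Sobolev inequalities give $|u|_q^q\le S^{-1}\rho^{4/N}K$. Since $D(u)>0$, the upper bound in (8) yields

$$K\le C\big(\rho^{4/N}K+K^{p/2}\big).$$

So $K\ge\delta$ for small $\rho$, with $\delta$ independent of $\rho$. Consequently

$$\int e(u)\le\varepsilon_\rho K,\qquad \varepsilon_\rho=\rho^2/\delta+\rho^{4/N}/S.$$

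The lower bound in (8), and (9), now give

$$D(u)\ge\Big(\frac{2(b-q)}N-C\varepsilon_\rho\Big)K,\qquad J(u)\ge\Big(\frac12-\frac2{N(b-2)}-C\varepsilon_\rho\Big)K .$$

Since $b>q$, both coefficients have positive limits as $\rho\to0$. ∎

### Proof of Theorem B

Fix $\rho$ as in Lemma 3.

**Projection.** Let $W(v)=\int\big(\frac N4H(v)-F(v)\big)$, so that $W=J$ on $\mathcal N$. Call $v$ *admissible* if $|v|_2\le\rho$ and $P(v)\le0<D(v)$. For such $v$, set

$$r^2=\frac N{2K(v)}\int H(v)\ge1,\qquad \pi v=v(r\,\cdot).$$

Then $\pi v\in\mathcal N$ and $J(\pi v)=r^{-N}W(v)$. This number is positive by Lemma 3, so

$$J(\pi v)\le W(v). \tag{10}$$

Radial admissible functions exist. Choose $t_0$ with $H_2(t_0)>0$, and a radial $\phi\in C_c^\infty$ with $|\phi|_2\le\rho$ that equals $t_0$ on a small ball. By (H), $\int H(s\star\phi)\ge c's^{N(b-2)/2}$ for $s\ge1$, with $c'>0$. The exponent exceeds $2$, while $K(s\star\phi)$ and $\int e(s\star\phi)$ are $O(s^2)$. By (8), $s\star\phi$ is admissible for large $s$. Hence $\mathcal N_{\rm rad}\neq\emptyset$.

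**A minimizer.** By Lemma 3, $\ell=\inf_{\mathcal N_{\rm rad}}J$ is positive and minimizing sequences are bounded. Let $v$ be a weak limit of one of them. Strauss's lemma and weak lower semicontinuity give

$$|v|_2\le\rho,\qquad P(v)\le0,\qquad D(v)\ge c\delta,\qquad W(v)=\ell .$$

By (10), $u=\pi v$ is a minimizer.

Suppose $f$ is odd. For any $v\in\mathcal N$, the function $v^*$ is admissible, and $J(\pi v^*)\le W(v^*)=J(v)$. This also holds for complex-valued $v$, which [1] allows in the odd case. If $f$ vanishes on $(-\infty,0)$, the same argument works with $(\max\{v,0\})^*$. In both cases $\ell=\inf_{\mathcal N}J$, and we choose $u$ nonnegative and radially nonincreasing.

**The equation.** The function

$$P(s\star v)=s^2K(v)-\frac N2s^{-N}\int H(s^{N/2}v)$$

is $C^1$ in $(s,v)$, and so is $J(s\star v)$. Since $D(u)>0$, (6) and the implicit function theorem give a $C^1$ function $s(v)$ near $u$ with $s(u)=1$ and $P(s(v)\star v)=0$. By continuity, $D(s(v)\star v)>0$ near $u$.

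Thus $u$ is a local minimizer of $\Phi(v)=J(s(v)\star v)$ on $\{v\in H^1_{\rm rad}:|v|_2\le\rho\}$. By (6) and $P(u)=0$, we have $\Phi'(u)=J'(u)$. The multiplier rule gives

$$-\Delta u+\lambda u=f(u),\qquad\text{with }\lambda=0\text{ if }|u|_2<\rho .$$

This holds against radial test functions, and hence against all test functions by averaging over rotations.

**The multiplier.** Testing the equation with $u$ and using $P(u)=0$, we find

$$\lambda|u|_2^2=\frac{N-2}2\int\big(pF(u)-uf(u)\big).$$

The integrand is nonnegative by (F4). The radial function $u$ is nonzero, square integrable and continuous away from the origin. So its range contains an open interval with endpoint $0$. If the integral vanished, then $tf(t)=pF(t)$ on that interval, and $F$ would be a multiple of $|t|^p$ there. This contradicts (F2). Hence $\lambda>0$ and $|u|_2=\rho$.

**Strict monotonicity.** Suppose $u$ is nonnegative and nonincreasing. By Lemma 2 it is positive. For $r=|x|>0$ it is a classical solution of

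$$(r^{N-1}u')'=r^{N-1}\big(\lambda u-f(u)\big).$$

By (7), $f(t)/t=(H(t)+2F(t))/t^2$ is nondecreasing for $t>0$. If $u\equiv\tau>0$ on an interval $(r_1,r_2)$, then $f(\tau)=\lambda\tau$, so $f(u)\le\lambda u$ for $r>r_1$. The equation then gives $u'\ge0$ for $r>r_1$, which contradicts $u\in L^2$. Hence $u$ is strictly decreasing. ∎
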